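\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,url}

\def\into{\hookrightarrow}
\def\rra{\rightrightarrows}
\def\Spec{{\rm Spec}}
\def\Ker{{\rm Ker}}
\def\red{{\rm red}}
\def\bbZ{{\mathbb Z}}
\def\calO{{\mathcal O}}
\def\calP{{\mathcal P}}
\def\calQ{{\mathcal Q}}
\def\calW{{\mathcal W}}
\def\tilZ{{\widetilde Z}}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\begin{document}

\title{A short proof of the existence criterion for Ferrand pushouts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ferrand pushouts, algebraic spaces, \'etale descent.}

\begin{abstract}
We give a short proof of the theorem of Temkin and Tyomkin on the existence of Ferrand pushouts of algebraic spaces, and an example in which such a pushout does not exist.
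\end{abstract}

\maketitle

\section{Introduction}
A {\em Ferrand pushout datum}, or simply a {\em datum}, $\calP=(T;Y,Z)$ consists of an affine morphism $T\to Y$ and a closed immersion $T\into Z$ of algebraic spaces. Pushouts of such diagrams were constructed by D.~Ferrand \cite{Fer} for schemes, and by M.~Temkin and I.~Tyomkin \cite{TT} for algebraic spaces. As in \cite{TT}, the datum is called {\em effective} if it has a pushout $X=\coprod\calP$ in the category of all algebraic spaces, and $Y$ and $Z$ are affine over $X$. The main theorem of \cite{TT} says that this happens exactly when $\calP$ has an \'etale covering by data with affine components. In this paper we prove that theorem by a short direct argument. No noetherian or quasi-separatedness assumption is made.

\subsection{Motivation}
The candidate for $X$ is evident. Let $\calP_0\to\calP$ be an \'etale covering by a disjoint union of affine data, and let $\calP_1=\calP_0\times_\calP\calP_0$. Then $X$ should be the quotient of $\coprod\calP_0$ by $\coprod\calP_1$. There are two difficulties. One must show that the spectrum of a fiber product of rings is a pushout among all algebraic spaces. One must also construct $\coprod\calP_1$, although $\calP_1$ is not affine, and show that it is \'etale over $\coprod\calP_0$.

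In \cite{TT} this takes several stages. Ferrand's patching theorem for flat modules is extended to flat algebras of finite presentation and then globalized in the Zariski topology. Next, $X$ is constructed under the extra assumption that $\calP_1$ has an open affine covering. To remove the assumption, the construction is applied to $\calP_1$ itself, and the outcome is shown to be separated by lifting maps from valuation rings and Pr\"ufer rings. Temkin and Tyomkin ask in \cite[Remark~6.2.2(i)]{TT} for a simpler treatment of $\calP_1$. We will see that one elementary descent statement settles both difficulties.

\subsection{Main results}

\subsubsection{Existence and properties of Ferrand pushouts}
The following statement comprises Theorems~6.2.1, 4.2.1 and 4.4.2 of \cite{TT}, in the numbering of the arXiv version. The terminology is recalled in Section~\ref{prelimsec}.

\begin{theor}\label{mainth}
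Let $\calP=(T;Y,Z)$ be a Ferrand pushout datum.

(i) $\calP$ is effective if and only if it has an \'etale affine covering $\{\calW_j\to\calP\}$.

(ii) Given such a covering, put $X=\coprod\calP$, let $\calP_0$ be the disjoint union of the $\calW_j$, and let $\calP_1=\calP_0\times_\calP\calP_0$. Then $\calP_1$ has an open affine covering, the pushouts $X_i=\coprod\calP_i$ exist and are schemes, $X_1\rra X_0$ is an \'etale equivalence relation with quotient $X$, and $\calP_i=\calP\times_XX_i$. If the covering is open then $X$ is a scheme, and if $\calP$ is affine then $X$ is affine.

(iii) If $\calP$ is effective with pushout $X$, then $Y\to X$ is a closed immersion, $T=Y\times_XZ$, the morphism $Z\setminus T\to X\setminus Y$ is an isomorphism, and $|X|$ is the topological pushout $|Y|\coprod_{|T|}|Z|$.

(iv) Each of the following conditions implies that $\calP$ is effective: (a) $Z$ is decent and $|T|$ is discrete; (b) $T\to Y$ is finite; (c) $Z$ is an ind-quasi-affine scheme; (d) $\calP$ has a morphism to an effective datum $(T';Y',Z')$ such that $Z\to Z'$ is ind-quasi-affine.
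\end{theor}

The condition in (i) is not automatic. Example~\ref{tateexam} gives a non-effective datum, which answers a question in \cite[Remark~6.2.2(ii)]{TT}.

\subsubsection{The method}
Let $\calP$ be the affine datum given by rings $B\to K\twoheadleftarrow C$, and let $A=B\times_KC$. Proposition~\ref{descprop} says that {\em every separated \'etale datum over $\calP$ is the pullback of an \'etale $A$-scheme}. Locally this holds because an \'etale algebra is given by $n$ equations in $n$ unknowns, and one can choose equations over $B$ and over $C$ which agree over $K$. They are then equations over $A$, and the Jacobian shows that they define an \'etale scheme. Passing from the local statement to the global one only requires the descent of an open and closed subset.

Applied to the pullback of an atlas of a test space, the proposition gives the universal property. Applied to $\calP_1\to\calP_0$, it gives the \'etale $X_0$-scheme $X_1$. Thus we need no patching of modules, no descent of flatness or of finite presentation, no separate Zariski theory and no valuations.

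\begin{rem}
(i) Several ingredients are not new, though we prove them all. The language of data, the lifting argument in Lemma~\ref{liftlem}, the formation of $X_0/X_1$ and the coverings in \S\ref{coversec} follow \cite{TT}. In case (b) the covering is due to Koll\'ar \cite[Section~42]{Kollar}, and the noetherian result to Artin \cite[Theorem~6.1]{Artin}. Lemma~\ref{basiclem} goes back to Ferrand, and geometric pushouts were defined by Hall \cite[Definition~A.1]{Hall}. Our contribution is the direct proof of Proposition~\ref{descprop} and the reduction of the theorem to it.

(ii) Results close to Proposition~\ref{descprop} have been obtained by other methods: from the patching of flat modules, as in \cite[Theorem~6.3.2]{TT} and, for integral $T\to Y$, in \cite[Tag~0ECH]{stacks}, and from the arc-descent of Bhatt and Mathew \cite[Theorem~1.12 and \S5]{BM}. Moving equations from $C$ to $A$ is in the spirit of Gabber's observation \cite{Gabber} that the henselian property of a pair depends only on its ideal.

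(iii) Alper, Hall, Halpern-Leistner and Rydh proved that the pushout always exists when $Z$ is quasi-separated, even for algebraic stacks \cite[Theorem~4.2]{AHHR}. Their proof rests on a version of Artin algebraization for pairs. Their theorem does not contain Theorem~\ref{mainth}, where $Z$ need not be quasi-separated, and we neither use nor reprove it. We also neither use nor reprove the results on permanence of properties in \cite[\S\S6.1, 6.3, 6.4]{TT}.
\end{rem}

\subsection{Plan of the paper}
Section~\ref{prelimsec} fixes the terminology and describes the topology of geometric pushouts. The descent statement is proved in Section~\ref{affsec}, and parts (i)--(iii) of the theorem are deduced in Section~\ref{gensec}. Section~\ref{pressec} contains part (iv) and the example.

\section{Preliminaries}\label{prelimsec}

\subsection{Algebraic spaces}
Algebraic spaces are understood in the sense of \cite{stacks}. Thus the diagonal is representable by schemes but need not be quasi-compact. A scheme is {\em ind-quasi-affine} if its quasi-compact open subschemes are quasi-affine; disjoint unions of affine schemes are examples. A morphism is {\em ind-quasi-affine} if its base change to any affine scheme is such a scheme. Besides the \'etale local nature of morphisms and their usual properties, Sections~\ref{prelimsec}--\ref{gensec} use three standard facts.

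\begin{itemize}
\item[(E1)] Let $x=(x_1,\dots,x_n)$, let $f_1,\dots,f_n\in D[x]$, and put $\Delta=\det(\partial f_i/\partial x_j)$. Then $(D[x]/(f))_\Delta$ is \'etale over the ring $D$. Every \'etale $D$-algebra has a presentation $D[x]/(f)$ of this shape in which $\Delta$ is a unit \cite[Tag~00U9]{stacks}. We call it a {\em square presentation}.

\item[(E2)] (Zariski's main theorem.) An algebraic space which is separated and \'etale over an affine scheme is an ind-quasi-affine scheme \cite[Tags~0418, 02LR]{stacks}.

\item[(E3)] If $R\rra V$ is an \'etale equivalence relation of schemes, then the quotient sheaf $V/R$ is an algebraic space, $V\to V/R$ is an \'etale covering, and $R=V\times_{V/R}V$ \cite[Tag~02WW]{stacks}.
\end{itemize}

\subsection{Pushout data}
A {\em morphism} $(T';Y',Z')\to(T;Y,Z)$ is a compatible triple of morphisms such that $T'=T\times_YY'=T\times_ZZ'$. Fiber products and disjoint unions of data are formed componentwise, and words such as affine, \'etale, separated and surjective refer to all three components. An {\em open subdatum} is thus a pair of open subspaces of $Y$ and $Z$ with the same preimage in $T$. An {\em \'etale} (resp.\ {\em open}) {\em affine covering} of $\calP$ is a jointly surjective family of \'etale morphisms (resp.\ open immersions) from affine data.

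A {\em map} $\calP\to X$ to an algebraic space is a pair of morphisms $Y\to X$ and $Z\to X$ which agree on $T$, and a pushout is a universal map. For an $X$-space $V$ we write $\calP_V=\calP\times_XV$. This datum has a morphism to $\calP$ and a map to $V$.

\subsection{Geometric pushouts}
A map $\phi\colon\calP\to X$ is a {\em geometric pushout} if its components are affine morphisms and the natural homomorphism
$$\calO_X\to\phi_{Y*}\calO_Y\times_{\phi_{T*}\calO_T}\phi_{Z*}\calO_Z$$
is an isomorphism. This condition is stable under \'etale base change $V\to X$ and can be checked on an \'etale covering of $X$. For $X=\Spec(A)$ it means that
\begin{equation}\label{affeq}
\calP=(\Spec(K);\Spec(B),\Spec(C))\qquad\text{and}\qquad A=B\times_KC.
\end{equation}
In particular, every affine datum has an affine geometric pushout.

\begin{lem}\label{basiclem}
Let $\calP\to X$ be a geometric pushout.

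(i) $Y\to X$ is a closed immersion, $T=Y\times_XZ$, and $Z\setminus T\to X\setminus Y$ is an isomorphism. In particular, $Y\coprod Z\to X$ is surjective.

(ii) $|X|=|Y|\coprod_{|T|}|Z|$ as topological spaces. Hence every open (resp.\ open and closed) subdatum of $\calP$ equals $\calP_V$ for an open (resp.\ open and closed) $V\subseteq X$.

(iii) Every map from $\calP$ to an affine scheme factors uniquely through $X$.
\end{lem}
\begin{proof}
(i) The claim is \'etale local on $X$, so assume \eqref{affeq}. The projection $A\to B$ is onto, and its kernel $I$ maps bijectively onto $\Ker(C\to K)$. Hence $B\otimes_AC=K$. For $a\in I$ we have $B_a=K_a=0$, so $A_a=B_a\times_{K_a}C_a=C_a$.

(ii) The equality holds for the underlying sets by (i). Let $O\subseteq|X|$ have open preimages $O_Y$ in $|Y|$ and $O_Z$ in $|Z|$. We must show that $O$ is open. Since \'etale morphisms are open, we may again assume \eqref{affeq}. The set $O\setminus|Y|$ is open by (i). Given $y\in O_Y$, choose $b\in B$ with $y\in D(b)\subseteq O_Y$, and write $|Z|\setminus O_Z=V(J)$. The image of $b$ in $K$ vanishes on $V(JK)$, so some power $b^m$, $m\ge1$, has the same image in $K$ as an element $c\in J$. Then $a=(b^m,c)$ lies in $A$. The preimages of $D(a)$ are $D(b)\subseteq O_Y$ and $D(c)\subseteq O_Z$, and therefore $y\in D(a)\subseteq O$.

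(iii) Morphisms to an affine scheme are given by homomorphisms of the rings of global functions, and $\calO(X)=\calO(Y)\times_{\calO(T)}\calO(Z)$.
\end{proof}

\section{Affine Ferrand pushouts}\label{affsec}

\subsection{A lifting lemma}
The next lemma is our source of affine data, both here and in Section~\ref{pressec}.

\begin{lem}\label{liftlem}
Let $\calP=(T;Y,Z)$ be a datum. Assume that $Y$ has an \'etale covering by affine schemes $Y_j$ such that each morphism $T_j=T\times_YY_j\to Z$ factors through an ind-quasi-affine scheme \'etale over $Z$. Then $\calP$ has an \'etale affine covering. In particular, this is so if $Z$ is an ind-quasi-affine scheme.
\end{lem}
\begin{proof}
Fix $j$. The scheme $T_j$ is affine, hence quasi-compact, so $T_j\to Z$ factors through an \'etale $Z$-scheme $O$ which is a quasi-compact open subscheme of some $\Spec(D)$. The closed subscheme $T\times_ZO$ of $O$ equals $O\cap\Spec(D/J)$, where $\Spec(D/J)$ is its schematic closure. Now $T_j$ is \'etale over $T\times_ZO$, hence over $D/J$. Take a square presentation of $\calO(T_j)$ over $D/J$, lift the equations to $D$ and invert their Jacobian. This gives an \'etale $D$-algebra $E$ with $\Spec(E/JE)=T_j$.

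The closed subset of $\Spec(E)$ lying over $\Spec(D)\setminus O$ does not meet $V(JE)$, so some $h\in1+JE$ vanishes on it. Then $Z_j=\Spec(E_h)$ is \'etale over $O$, and $T\times_ZZ_j=T_j$. The data $(T_j;Y_j,Z_j)$, together with the data $(\emptyset;\emptyset,U)$ for $U$ in an \'etale affine covering of $Z\setminus T$, cover $\calP$.
\end{proof}

\subsection{Descent of \'etale data}
In this subsection $\calP$ is affine and $X=\Spec(A)$ is its geometric pushout, with the notation of \eqref{affeq}. We begin by gluing equations.

\begin{lem}\label{eqlem}
Let $\calP'\to\calP$ be an \'etale morphism with $\calP'$ affine. Then there exist an \'etale $X$-scheme $V$ and a surjective morphism $\calP_V\to\calP'$ over $\calP$.
\end{lem}
\begin{proof}
Let $K',B',C'$ be the rings of $\calP'=(T';Y',Z')$, and let $I=\Ker(C\to K)$. Thus $B'\otimes_BK=K'=C'/IC'$. Choose a square presentation $B'=B[x]/(f)$ and lift the images of the $x_i$ in $K'$ to $C'$. The resulting homomorphism $C[x]\to C'$ is surjective modulo $IC'$. Since $C'$ is finitely generated over $C$, it is generated by the images of the $x_i$ and finitely many elements of $IC'$. For each of these elements add a variable $x_l$ which maps to it, and add the equation $f_l=x_l$. We now have a square presentation and a surjection
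$$B[x_1,\dots,x_n]/(f_1,\dots,f_n)=B',\qquad C[x_1,\dots,x_n]\twoheadrightarrow C',$$
which induce the same homomorphism $K[x]\to K'$.

By right exactness of the tensor product, $\Ker(C[x]\to C')$ maps onto the kernel of $K[x]\to K'$. So we can choose $g_i\in\Ker(C[x]\to C')$ with the same image in $K[x]$ as $f_i$. Then
$$F_i=(f_i,g_i)\in B[x]\times_{K[x]}C[x]=A[x].$$
Put $\Delta=\det(\partial F_i/\partial x_j)$ and $W=\Spec\bigl((A[x]/(F))_\Delta\bigr)$. By (E1), $W$ is \'etale over $X$.

Since $\Delta$ is a unit in $B'$, and hence in $K'$, we have
$$\calP_W=(T';Y',Z_W),\qquad Z_W=\Spec\bigl((C[x]/(g))_\Delta\bigr).$$
The open subscheme $Z'_\Delta=\Spec(C'_\Delta)$ of $Z'$ is a closed subscheme of $Z_W$, and $T'\into Z_W$ factors through it. It is also open in $Z_W$, because both schemes are \'etale over $Z$. Thus $(T';Y',Z'_\Delta)$ is an open subdatum of both $\calP'$ and $\calP_W$. By Lemma~\ref{basiclem}(ii), applied to $\calP_W\to W$, it equals $\calP_{V'}$ for an open $V'\subseteq W$.

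Finally, $V''=Z'\setminus T'$ is \'etale over $Z\setminus T=X\setminus Y$, and $\calP_{V''}=(\emptyset;\emptyset,V'')$ covers the rest of $\calP'$. Take $V=V'\coprod V''$.
\end{proof}

\begin{prop}\label{descprop}
Let $\calP$ be an affine datum with geometric pushout $X=\Spec(A)$, and let $\calQ\to\calP$ be a separated \'etale morphism. Then $\calQ$ is isomorphic over $\calP$ to $\calP_{X'}$ for an \'etale $X$-scheme $X'$.
\end{prop}
\begin{proof}
By (E2) and Lemma~\ref{liftlem}, $\calQ$ has an \'etale affine covering. Apply Lemma~\ref{eqlem} to its members and take the disjoint union. We get an \'etale $X$-scheme $V$ and a surjective morphism $\calP_V\to\calQ$ over $\calP$, which is automatically \'etale. The morphism
$$\calP_V\times_\calQ\calP_V\to\calP_V\times_\calP\calP_V=\calP_{V\times_XV}$$
is a base change of the diagonal of $\calQ\to\calP$, so it is an open and closed immersion. By Lemma~\ref{basiclem}(ii), its source equals $\calP_R$ for an open and closed $R\subseteq V\times_XV$.

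Reflexivity, symmetry and transitivity of $R$ are inclusions between open subsets of $V$, $V\times_XV$ and $V\times_XV\times_XV$. They hold after the surjective base change $Y\coprod Z\to X$, so they hold. Therefore $X'=V/R$ is an algebraic space \'etale over $X$. It is separated over $X$ because $R$ is closed, and so it is a scheme by (E2). Quotient sheaves commute with base change, whence $\calP_{X'}=\calP_V/\calP_R=\calQ$.
\end{proof}

\section{General Ferrand pushouts}\label{gensec}

\subsection{The universal property}

\begin{theor}\label{univth}
A geometric pushout $\phi\colon\calP\to X$ is a pushout in the category of all algebraic spaces. In particular, $\calP$ is effective.
\end{theor}
\begin{proof}
Let $\alpha\colon\calP\to S$ be a map to an algebraic space. We must show that $\alpha=h\circ\phi$ for a unique $h\colon X\to S$.

Uniqueness: Let $h_1,h_2$ be two such morphisms. Their equality can be checked \'etale locally, so assume that $X$ is affine. The equalizer $e\colon E\to X$ of $h_1$ and $h_2$ is a base change of the diagonal of $S$. Hence it is a monomorphism of schemes, and $\phi$ factors through a map $\calP\to E$. By Lemma~\ref{basiclem}(i), $e$ is bijective. If $O\subseteq E$ is open, then $e(O)$ and $O$ have the same preimages in $Y$ and $Z$, so $e(O)$ is open by Lemma~\ref{basiclem}(ii). Thus $X$ is covered by principal open sets $D(a)\subseteq e(O)$ with $O$ affine, and for these $e^{-1}(D(a))=O_a$ is affine. Replacing $X$ with $D(a)$, we may assume that $E$ is affine. By Lemma~\ref{basiclem}(iii), $\calP\to E$ extends to $s\colon X\to E$, and $e\circ s$ is the identity. So $h_1=h_1es=h_2es=h_2$.

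Existence: By uniqueness, applied over $X_j\times_XX_k$, solutions on the members of an \'etale covering $\{X_j\to X\}$ glue to a solution on $X$. So we may assume that $X$ is affine. Let $\{S_j\to S\}$ be an \'etale covering by affine schemes. The morphisms $S_j\to S$ are separated because their sources are. By Proposition~\ref{descprop}, $\calP\times_SS_j=\calP_{X_j}$ for \'etale $X$-schemes $X_j$, and these cover $X$ because $Y\coprod Z\to X$ is surjective. By Lemma~\ref{basiclem}(iii), the projection $\calP_{X_j}\to S_j$ factors through $X_j$. The compositions $X_j\to S_j\to S$ are the required local solutions.
\end{proof}

\subsection{The criterion of effectivity}

\begin{proof}[Proof of Theorem~\ref{mainth}(i)--(iii)]
If $\calP$ is effective, then an \'etale affine covering of $\coprod\calP$ pulls back to one of $\calP$. Conversely, let $\{\calW_j\to\calP\}$ be an \'etale affine covering, and define $\calP_0$ and $\calP_1$ as in (ii). The disjoint union $X_0$ of the affine geometric pushouts of the $\calW_j$ is a geometric pushout of $\calP_0$.

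\smallskip
{\em Step 1. The pushout of $\calP_1$.}
The components of $\calP_0$ are separated schemes. Hence $\calP_0\to\calP$ is separated and \'etale, and so are the projections $p_1,p_2\colon\calP_1\to\calP_0$. Apply Proposition~\ref{descprop} to $p_1$ over each $\calW_j$. It shows that $p_1$ is the pullback of an \'etale morphism of schemes $q_1\colon X_1\to X_0$. Then $\calP_1\to X_1$ is a geometric pushout, so $X_1=\coprod\calP_1$ by Theorem~\ref{univth}. The same argument applies to $p_2$, and it yields the same $X_1$ because pushouts are unique. So $p_1,p_2$ are the pullbacks of \'etale morphisms $q_1,q_2\colon X_1\to X_0$.

\smallskip
{\em Step 2. $X_1\rra X_0$ is an equivalence relation.}
Since $q_1$ is \'etale, the diagonal of $q=(q_1,q_2)\colon X_1\to X_0\times X_0$ is an open immersion. So $q$ is a monomorphism provided that it is injective on points with values in any field $L$. Write $\calP_i=(T_i;Y_i,Z_i)$. By Lemma~\ref{basiclem}(i),
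$$X_i(L)=Y_i(L)\sqcup(Z_i\setminus T_i)(L),$$
and $q_1,q_2$ respect these decompositions. Injectivity follows because $Y_1\to Y_0\times Y_0$ and $Z_1\to Z_0\times Z_0$ are monomorphisms.

The diagonal $\calP_0\to\calP_1$ and the flip of $\calP_1$ induce morphisms of pushouts, so the relation is reflexive and symmetric. The scheme $X_2=X_1\times_{q_2,X_0,q_1}X_1$ is \'etale over the middle $X_0$, and its pullback to $\calP_0$ is $\calP_2=\calP_0\times_\calP\calP_0\times_\calP\calP_0$. Hence $X_2=\coprod\calP_2$ by Theorem~\ref{univth}. The projection $\calP_2\to\calP_1$ onto the outer factors therefore induces a morphism $X_2\to X_1$ over $X_0\times X_0$, which proves transitivity.

\smallskip
{\em Step 3. The quotient.}
Let $X=X_0/X_1$. The map $\calP_0\to X_0\to X$ equalizes $p_1$ and $p_2$, so it descends to a map $\calP\to X$. The base change of $\calP_0\to\calP\times_XX_0$ along the covering $\calP_0\to\calP$ is
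$$\calP_1\to\calP_0\times_XX_0=\calP_0\times_{X_0}X_1,$$
which is an isomorphism by Step~1. Hence $\calP_0=\calP\times_XX_0$, and then $\calP_1=\calP\times_XX_1$. Being a geometric pushout is \'etale local on the target, so $\calP\to X$ is one. Now Theorem~\ref{univth} gives (i), and Lemma~\ref{basiclem} gives (iii).

It remains to finish (ii). An open affine covering of the scheme $X_1$ pulls back to one of $\calP_1$. The pushout of an affine datum is affine by \eqref{affeq} and Theorem~\ref{univth}. If the $\calW_j$ are open in $\calP$, then $\calW_j=\calP_{V_j}$ for an open covering $\{V_j\}$ of $X$, by Lemma~\ref{basiclem}(ii). Each $V_j=\coprod\calW_j$ is affine, so $X$ is a scheme.
\end{proof}

\section{\'Etale affine coverings}\label{pressec}

\subsection{Existence of coverings}\label{coversec}
For case (a) we recall three properties of decent spaces. A locally closed subspace of a decent space is decent \cite[Tag~0ABT]{stacks}. A reduced decent space with one point is the spectrum of a field \cite[Tag~047Z]{stacks}. Every point of a decent space has an affine \'etale neighborhood with trivial extension of the residue field \cite[Tag~0BBP]{stacks}.

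\begin{proof}[Proof of Theorem~\ref{mainth}(iv)]
By part (i), it suffices to find an \'etale affine covering. In cases (a)--(c) we check the assumption of Lemma~\ref{liftlem}.

(a) By the facts just recalled, $T_\red$ is the disjoint union of the $\Spec(k(z))$ for $z\in|T|$, and $T_\red\to Z$ factors through an \'etale $Z$-scheme $U$ which is a disjoint union of affine schemes. Let $Y_j$ be any affine scheme \'etale over $Y$. The \'etale $T_j$-scheme $T_j\times_ZU$ has a section over $(T_j)_\red$. By topological invariance of \'etale morphisms \cite[${\rm IV}_4$, 18.1.2]{ega}, the section extends to $T_j$. So $T_j\to Z$ factors through $U$.

(b) Let $U\to Z$ be an \'etale covering by a disjoint union of affine schemes. Write the strict localization of $Y$ at a geometric point as the limit of its affine \'etale neighborhoods $Y_\lambda$, and put $T_\lambda=T\times_YY_\lambda$. The scheme $T_\infty=\lim T_\lambda$ is finite over a strictly henselian local scheme, so it is a finite disjoint union of such schemes \cite[${\rm IV}_4$, 18.8.10]{ega}. Hence $T_\infty\to Z$ lifts to $U$. Since $U\to Z$ is representable and locally of finite presentation, some $T_\lambda\to Z$ already lifts to $U$ \cite[${\rm IV}_3$, 8.14.2]{ega}. The $Y_\lambda$ so obtained cover $Y$.

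(c) This is the last assertion of Lemma~\ref{liftlem}.

(d) The effective datum $\calP'=(T';Y',Z')$ has an \'etale affine covering $\{\calW'_j\to\calP'\}$. The data $\calP\times_{\calP'}\calW'_j$ form an \'etale covering of $\calP$. Each of them satisfies (c), and so has an \'etale affine covering.
\end{proof}

\subsection{A non-effective datum}
The following example is not needed for the proof. The scheme $\tilZ$ in it is the one from Raynaud's construction of the Tate curve \cite[Chapter~VII]{DR}.

\begin{exam}\label{tateexam}
Let $k$ be an algebraically closed field and $R=k[[t]]$. Let $\tilZ$ be the regular $R$-scheme glued from the charts $\Spec(R[x/t^n,t^{n+1}/x])$, $n\in\bbZ$. Its generic fiber is $\mathbb G_m$ and its closed fiber is an infinite chain of projective lines. The automorphism $x\mapsto tx$ shifts the chain and generates a free action of $\bbZ$. The closed fiber of the algebraic space $\tilZ/\bbZ$ is a nodal cubic. Remove one smooth closed point of this cubic from $\tilZ/\bbZ$, and call the result $Z$. The closed fiber $T$ of $Z$ is an affine curve, so $\calP=(T;\Spec(k),Z)$ is a Ferrand pushout datum.

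Suppose that $\calP$ is effective. Then there is an affine datum $(T';Y',Z')$ \'etale over $\calP$ with $Y'\neq\emptyset$. A $k$-point of $Y'$ gives a section of $T'\to T$, so $T\to Z$ factors through the regular noetherian scheme $Z'$. Now $H^1_{\text{\'et}}(Z',\bbZ)=0$. Indeed, if $\iota\colon\eta\to Z'$ is the inclusion of the generic points, then $\iota_*\bbZ=\bbZ$ by normality, so this group embeds into $H^1_{\text{\'et}}(\eta,\bbZ)=0$. Therefore the $\bbZ$-torsor $\tilZ\to\tilZ/\bbZ$ is trivial over $Z'$, and hence over $T$. But the preimage of $T$ in $\tilZ$ is a connected chain of affine lines, a contradiction.

Thus $\calP$ is not effective, and $T$ has no affine \'etale neighborhood in $Z$. In particular, quasi-separatedness cannot be omitted from \cite[Theorems~1.2 and~4.2]{AHHR}.
\end{exam}

\end{document}
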